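\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Astheno-K\"ahler Lie groups and C-spaces]{Astheno-K\"ahler metrics on compact Lie groups and C-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all left-invariant complex structures on compact Lie groups that admit an astheno-K\"ahler metric, with no invariance assumed of the metric. The answer is a sign condition on Schubert surfaces. The same condition classifies astheno-K\"ahler torus bundles over full flag manifolds and over flag manifolds of dimension at most $4$. Over arbitrary flag manifolds it gives the classification up to a modification. We also find complex structures on $S^5\times S^5$ that admit astheno-K\"ahler metrics but no invariant ones.
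\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

A Hermitian metric $\omega$ on a complex manifold of dimension $n\geq 3$ is {\em astheno-K\"ahler} if $\ddb\,\omega^{n-2}=0$. Jost and Yau \cite{JY} introduced this condition in order to extend Siu's rigidity theorem to non-K\"ahler manifolds. It is one of the equations $\ddb\,\omega^k=0$, which define pluriclosed metrics when $k=1$ and Gauduchon metrics when $k=n-1$. In these two extreme cases the existence problem is linear, with unknown $\omega$ or $\omega^{n-1}$, so a solution can be averaged over a compact group of automorphisms. For the other values of $k$, an average of $k$-th powers need not be a $k$-th power. Thus even on a homogeneous manifold, a computation with invariant metrics does not decide the problem.

The classical homogeneous non-K\"ahler manifolds are the compact Lie groups with left-invariant complex structures, due to Samelson \cite{Samelson}, and the {\em C-spaces} of Wang \cite{Wang}, that is, the simply-connected compact homogeneous complex manifolds. Matsuo \cite{Matsuo} found astheno-K\"ahler structures on Calabi--Eckmann manifolds. Fino, Grantcharov and Vezzoni \cite{FGV} characterized the pluriclosed C-spaces, and constructed astheno-K\"ahler metrics on certain torus bundles, including $SU(3)$ and $G_2$. In the other direction, Chiose and R\u{a}sdeaconu \cite{CR} obtained an obstruction in terms of Bott--Chern and Aeppli cohomology. The purpose of this paper is to pass from such examples and obstructions to necessary and sufficient conditions.

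Let $G$ be a compact connected Lie group with a left-invariant complex structure $J$. By Pittie \cite{Pittie}, $J$ arises from Samelson's construction. So there are a maximal torus $T$, with $J$-invariant Lie algebra $\ft$, and a system of simple roots $\beta_1,\ldots,\beta_l$, such that $G\to G/T$ is a holomorphic principal $T$-bundle over the corresponding full flag manifold. The simple coroots $H_1,\ldots,H_l$, regarded as elements of $\ft$, form a basis of $\ft'=\ft\cap[\mathfrak g,\mathfrak g]$. If $l=2$ and $J\ft'=\ft'$, then $\ft'$ is a complex line, and $H_1=\tau H_2$ for some $\tau\in\C\setminus\R$. We take $\beta_1$ to be long when there are two root lengths.

\begin{theorem}\label{thm1}
Let $G$ be a compact connected Lie group of real dimension $2n\geq 6$, with a left-invariant complex structure $J$. Then $(G,J)$ admits an astheno-K\"ahler metric if and only if one of the following holds:
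\begin{enumerate}
\item $l\leq 1$;
\item $l=2$, $J\ft'=\ft'$, and the two numbers
$$ 2\re\tau+a, \qquad 2\re\tau+b\,|\tau|^2 $$
are both zero or have opposite signs. Here $(a,b)=(0,0)$, $(1,1)$, $(1,2)$, $(1,3)$ for the root systems $A_1\times A_1$, $A_2$, $B_2$, $G_2$, respectively.
\end{enumerate}
If $l\geq 3$, then no Hermitian metric on $(G,J)$ satisfies $\ddb\,\omega^k=0$ for any $2\leq k\leq n-2$.
\end{theorem}

\begin{remark}
Suppose that $J$ is compatible with a bi-invariant metric, which is then Bismut flat (see \cite{WYZ}). If $l=2$ and $J\ft'=\ft'$, both numbers above vanish. So such a group is astheno-K\"ahler exactly when $\ft'$ lies in a complex line of $\ft$.
\end{remark}

We will deduce Theorem \ref{thm1} from two results on torus bundles. By a {\em torus bundle} we mean a holomorphic principal bundle $\pi:M^n\to B^m$ over a compact connected K\"ahler manifold, whose fiber is a compact complex torus $T$ of dimension $r=n-m\geq 1$. We always assume that it has a connection form $\theta$ of type $(1,0)$ whose curvature $\Theta=d\theta$ is of type $(1,1)$. This is automatic when $B$ is a flag manifold, and by \cite{Wang} every non-K\"ahler C-space is a torus bundle over a flag manifold. The forms $\theta$ and $\Theta$ take values in the Lie algebra $\ft\cong\C^r$ of $T$.

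\begin{definition}
The {\bf rank} $\rho$ of the bundle is the dimension of the complex subspace of $H^{1,1}(B)$ spanned by the components of $[\Theta]$. When $\rho\leq 1$, we let $\xi$ be a generator of this subspace and put
$$ Q=\xi\cup\overline{\xi}\in H^4(B,\R). $$
This class is well defined up to a positive factor.
\end{definition}

\begin{theorem}\label{thm2}
If a torus bundle $M^n$ admits a Hermitian metric with $\ddb\,\omega^k=0$ for some $2\leq k\leq n-2$, then $\rho\leq 1$.
\end{theorem}

The case $k=n-2$ also follows from the obstruction in \cite{CR}. The range of $k$ is sharp, since Bismut flat metrics are pluriclosed and Gauduchon metrics always exist.

When $B$ is a flag manifold, $H_4(B,\R)$ has a basis given by the {\em Schubert surfaces}, that is, the Schubert varieties of complex dimension $2$. We write $Q(S)$ for the value of $Q$ on such a surface $S$. A {\em modification} of $M$ is a compact complex manifold with a bimeromorphic holomorphic map onto $M$.

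\begin{theorem}\label{thm3}
Let $M^n$ be a torus bundle over a flag manifold $B$, with $n\geq 3$. Then $M$ has an astheno-K\"ahler modification if and only if
\begin{equation}\label{star}
\rho\leq 1, \ \mbox{and the numbers } Q(S) \mbox{ either all vanish or take both signs.} \tag{$\ast$}
\end{equation}
If $B$ is a full flag manifold, then \eqref{star} holds if and only if $M$ itself is astheno-K\"ahler.
\end{theorem}

No modification is needed in low dimensions either, but there the metric cannot always be taken invariant. For $\tau\in\C\setminus\R$, let $M_\tau\cong S^5\times S^5$ be the Calabi--Eckmann quotient of $(\C^3\setminus\{0\})^2$ by the action $(u,w)\mapsto(e^tu,e^{\tau t}w)$ of $t\in\C$.

\begin{theorem}\label{thm4}
A torus bundle of dimension $n\geq 3$ over a flag manifold of dimension at most $4$ is astheno-K\"ahler if and only if \eqref{star} holds. In particular, $M_\tau$ is astheno-K\"ahler if and only if $\re\tau>0$. On the other hand, $M_\tau$ has an $SU(3)\times SU(3)$-invariant astheno-K\"ahler metric if and only if $\re\tau\geq\frac12|\tau|$.
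\end{theorem}

These theorems solve the existence problem for all compact Lie groups and for all C-spaces of dimension at most $5$. Over a general partial flag manifold of dimension at least $5$, we do not know whether the modification in Theorem \ref{thm3} can be omitted.

\section{The curvature of torus bundles}

We identify forms on $B$ with their pullbacks. For a complex linear functional $\ell\in\ft^{\ast}$, write $\theta_\ell=\ell(\theta)$ and $\Theta_\ell=\ell(\Theta)$. Then
$$ \partial\theta_\ell=0, \qquad \db\theta_\ell=\Theta_\ell. $$
Fix a K\"ahler form $\alpha$ on $B$. By the $\ddb$-lemma, we may add a $\partial$-exact form to $\theta$ and assume that $\Theta$ is harmonic.

Let us explain why our standing assumption holds over a flag manifold. A partition of unity gives a connection of type $(1,0)$, and its curvature has no $(0,2)$-part. On a compact K\"ahler manifold, such a closed form differs from its harmonic part by the differential of a $(1,0)$-form. So the curvature can be made harmonic, and it is then of type $(1,1)$ because $H^{2,0}(B)=0$.

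\begin{definition}
Let $\omega$ be a Hermitian metric on an $n$-dimensional complex manifold. A real $(n-2,n-2)$-form $\Omega$ is a {\bf Hodge--Riemann form} for $\omega$ if $\omega\wedge\Omega$ is positive definite and, at each point, every nonzero complex $(1,1)$-form $\gamma$ with $\gamma\wedge\omega\wedge\Omega=0$ satisfies $\gamma\wedge\overline{\gamma}\wedge\Omega<0$.
\end{definition}

Denote by $\sigma_d$ the $d$-th elementary symmetric polynomial on $\R^n$. We will use the following fact from G{\aa}rding's theory of hyperbolic polynomials \cite{Garding}: if $2\leq d\leq n$ and $\sigma_1(a),\ldots,\sigma_d(a)>0$, then the Hessian of $\sigma_d$ at $a$ has one positive and $n-1$ negative eigenvalues.

\begin{lemma}\label{lemma1}
Let $\omega$ be a Hermitian metric, let $k,j\geq 0$ with $k+j=n-2$, and let $\alpha$ be a semipositive $(1,1)$-form whose rank is at least $j+2$ everywhere. Then $\Omega=\omega^k\wedge\alpha^j$ is a Hodge--Riemann form for $\omega$. In particular, so is $\omega^{n-2}$.
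\end{lemma}

\begin{proof}
At a point, take an $\omega$-unitary coframe $\varphi$ with $\alpha=\ii\sum_p a_p\,\varphi_p\wedge\overline{\varphi}_p$. Let $(c_{pq})$ be the Hessian of $\sigma_{j+2}$ at $a=(a_1,\ldots,a_n)$. Its diagonal is zero, and for $p\neq q$ the entry $c_{pq}$ is the $j$-th elementary symmetric function of the $a_i$ with $i\neq p,q$. By the rank assumption, these entries are positive and G{\aa}rding's result applies.

For $\gamma=\ii\sum x_{pq}\,\varphi_p\wedge\overline{\varphi}_q$, we have
\begin{align*}
\gamma\wedge\omega\wedge\Omega&=\frac{k!\,j!}{n!}\sum_{p\neq q}c_{pq}\,x_{pp}\ \omega^n,\\
\gamma\wedge\overline{\gamma}\wedge\Omega&=\frac{k!\,j!}{n!}\sum_{p\neq q}c_{pq}\big(x_{pp}\overline{x_{qq}}-|x_{pq}|^2\big)\,\omega^n.
\end{align*}
The first line shows that $\omega\wedge\Omega$ is positive definite. It vanishes exactly when $(x_{11},\ldots,x_{nn})$ is orthogonal to $(1,\ldots,1)$ with respect to $(c_{pq})$. Since $(c_{pq})$ is positive on $(1,\ldots,1)$, it is negative definite on the orthogonal complement. The second line now gives the required inequality.
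\end{proof}

The next lemma is a Hodge index argument. For $\Omega=\omega^{n-2}$ it is the idea behind the obstruction of \cite{CR}.

\begin{lemma}\label{lemma2}
Let $\mu:\widetilde M\to M$ be a modification of a torus bundle. If some Hermitian metric $\omega$ on $\widetilde M$ has a $\ddb$-closed Hodge--Riemann form $\Omega$, then $\rho\leq1$.
\end{lemma}

\begin{proof}
The operator $Pf=\ii\ddb f\wedge\omega\wedge\Omega/\omega^n$ is real and elliptic, with no term of order zero. Its kernel consists of the constants and its index is zero, so its image has codimension one. If $\rho\geq2$, we can therefore find $\ell\in\ft^{\ast}$ with $[\Theta_\ell]\neq0$ in $H^{1,1}(B)$, and a complex function $f$ on $\widetilde M$, such that
$$ \gamma=\Theta_\ell+\ii\ddb f \qquad\mbox{satisfies}\qquad \gamma\wedge\omega\wedge\Omega=0. $$
The $(1,0)$-form $\psi=\theta_\ell-\ii\partial f$ has $\partial\psi=0$ and $\db\psi=\gamma$. Hence $\ddb(\psi\wedge\overline{\psi})=\gamma\wedge\overline{\gamma}$, and Stokes' theorem gives
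$$ \int_{\widetilde M}\gamma\wedge\overline{\gamma}\wedge\Omega=0. $$
The Hodge--Riemann property forces $\gamma=0$.

Pushing forward by $\mu$, we get $\Theta_\ell=-\ii\ddb(\mu_{\ast}f)$ as currents on $M$. By elliptic regularity, $\mu_{\ast}f$ is smooth. It is pluriharmonic on each compact fiber of $\pi$, so it descends to $B$. Thus $[\Theta_\ell]=0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Suppose that $\ddb\,\omega^k=0$ and $\rho\geq2$. Then $h^{1,1}(B)\geq 2$, so $m\geq2$.

First assume that $k\geq r$, and put $j=n-2-k$. The pullback of $\alpha$ is closed and semipositive, of rank $m\geq j+2$. By Lemma \ref{lemma1}, $\omega^k\wedge\alpha^j$ is a $\ddb$-closed Hodge--Riemann form. This contradicts Lemma \ref{lemma2}.

Now assume that $2\leq k<r$, and put $s=r-k+1\leq r-1$. Since $\Theta$ is harmonic, the trace of each $\Theta_\ell$ with respect to $\alpha$ is constant. So the $\ell$ for which $\Theta_\ell$ is primitive form a subspace of $\ft^{\ast}$ of codimension at most one. As $\rho\geq2$, we can choose linearly independent components $\theta_1,\ldots,\theta_s$ of $\theta$ whose curvatures $\Theta_1,\ldots,\Theta_s$ are primitive, with $\Theta_1\neq0$. By the pointwise Hodge--Riemann relations on $B$,
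$$ \Theta_p\wedge\overline{\Theta}_q\wedge\alpha^{m-2}=-h_{pq}\,\alpha^m, $$
where the Hermitian matrix $(h_{pq})$ is positive semidefinite and not identically zero.

Let $\vartheta=\theta_1\wedge\cdots\wedge\theta_s$. Then $\partial\vartheta=0$ and $\db\vartheta=\sum_p\Theta_p\wedge\vartheta_p$, where $\vartheta_p$ is $(-1)^{p-1}$ times the product with $\theta_p$ omitted. Therefore
$$ \ddb\big(\vartheta\wedge\overline{\vartheta}\wedge\alpha^{m-2}\big)=(-1)^s\sum_{p,q}h_{pq}\,\vartheta_p\wedge\overline{\vartheta}_q\wedge\alpha^m. $$
This form has bidegree $(n-k,n-k)$. Every linear combination of the $\vartheta_p$ is decomposable, being an $(s-1)$-form in $s$ covectors. Diagonalizing $(h_{pq})$, we see that the right hand side is a nonzero constant times a strongly positive form which is not identically zero. Its product with $\omega^k$ then has nonzero integral, which contradicts Stokes' theorem.
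\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

We begin with the construction of metrics. Suppose that $\rho\leq1$. After a change of basis of $\ft^{\ast}$, we have $\Theta_2=\cdots=\Theta_r=0$. In this situation we write $\theta$, $\Theta$ for the first components $\theta_1$, $\Theta_1$, so that $Q=[\Theta\wedge\overline{\Theta}]$. The form
$$ \kappa=\ii\sum_{p=2}^r\theta_p\wedge\overline{\theta}_p $$
is closed. If $m\leq1$, then $\ddb(\theta\wedge\overline{\theta})=\Theta\wedge\overline{\Theta}=0$, and the metric $\alpha+\kappa+\ii\theta\wedge\overline{\theta}$ is astheno-K\"ahler.

For $m\geq2$ we use the following variant of the torus bundle construction in \cite{FGV}. It allows a non-K\"ahler metric on the base, which will be needed in \S\ref{low}.

\begin{lemma}\label{lemma3}
Assume that $\rho\leq1$ and $m\geq2$. Let $\alpha$ be a Hermitian metric and $\zeta$ a $(1,0)$-form on $B$ such that
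\begin{gather}
\ddb\,\alpha^{m-2}=0, \qquad \ddb\,\alpha^{m-1}=0, \label{eq:a}\\
\Theta\wedge\partial\alpha^{m-2}+\ddb(\zeta\wedge\alpha^{m-2})=0, \label{eq:b}\\
\int_B\Theta\wedge\overline{\Theta}\wedge\alpha^{m-2}=0. \label{eq:c}
\end{gather}
Then $M$ is astheno-K\"ahler. In particular, this is so if $Q\cdot[\alpha]^{m-2}=0$ for some K\"ahler class $[\alpha]$.
\end{lemma}

\begin{proof}
Put $A=\alpha^{m-2}$ and $\nu=\ii(\theta+\zeta)\wedge(\overline{\theta}+\overline{\zeta})$. Using $\ddb A=0$, we compute
\begin{align*}
\ddb(\theta\wedge\overline{\theta}\wedge A)&=\Theta\wedge\overline{\Theta}\wedge A-\overline{\theta}\wedge\Theta\wedge\partial A-\theta\wedge\overline{\Theta}\wedge\db A,\\
\ddb(\zeta\wedge\overline{\theta}\wedge A)&=\overline{\Theta}\wedge\db(\zeta\wedge A)-\overline{\theta}\wedge\ddb(\zeta\wedge A),\\
\ddb(\theta\wedge\overline{\zeta}\wedge A)&=\Theta\wedge\partial(\overline{\zeta}\wedge A)+\theta\wedge\ddb(\overline{\zeta}\wedge A).
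\end{align*}
In the sum, the terms containing $\theta$ or $\overline{\theta}$ cancel by \eqref{eq:b} and its conjugate. So $\ii\ddb(\nu\wedge A)$ is the pullback of a real form $\Phi$ of top degree on $B$. This form differs from $-\Theta\wedge\overline{\Theta}\wedge A$ by an exact form, so $\int_B\Phi=0$ by \eqref{eq:c}. We also have
$$ \ddb(\nu\wedge\alpha^{m-1})=0, \qquad \ddb(\nu\wedge\alpha^m)=0. $$
Indeed, each term in which $\nu$ is differentiated contains a form on $B$ of degree greater than $2m$, and the remaining terms vanish by \eqref{eq:a} or by degree.

For a positive function $v$ on $B$, consider the Hermitian metric
$$ \omega=v^{\frac1{n-2}}(\alpha+\kappa)+v^{\frac{3-n}{n-2}}\,\nu. $$
Since $\nu^2=0$,
$$ \omega^{n-2}=v\,(\alpha+\kappa)^{n-2}+(n-2)\,\nu\wedge(\alpha+\kappa)^{n-3}. $$
Expanding, and using $d\kappa=0$ and $\kappa^r=0$, we obtain
$$ \ii\ddb\,\omega^{n-2}=\Big\{\binom{n-2}{r-1}\ii\ddb(v\,\alpha^{m-1})+(n-2)\binom{n-3}{r-1}\Phi\Big\}\wedge\kappa^{r-1}. $$
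The elliptic operator $v\mapsto\ii\ddb(v\,\alpha^{m-1})$ is the formal adjoint of $f\mapsto\ii\ddb f\wedge\alpha^{m-1}$, whose kernel consists of the constants. As $\int_B\Phi=0$, there is a real function $v$ for which the expression in braces vanishes. By \eqref{eq:a}, we may add a constant to $v$ and make it positive. Then $\omega$ is astheno-K\"ahler. For the last assertion, take $\zeta=0$.
\end{proof}

Now let $B=G^{\C}/P$ be a flag manifold. We recall some standard facts, for which we refer to \cite{Demazure}. The Schubert varieties $X_w$ are indexed by the set $W^P$ of minimal coset representatives in the Weyl group, and $\dim X_w$ is the length of $w$. Their classes form a basis of homology, whose dual basis under the intersection pairing is given by the opposite Schubert varieties. A reduced word for $w$ defines a Bott--Samelson variety, which is a smooth projective tower of $\PP^1$-bundles mapping birationally onto $X_w$.

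Denote by $\mathcal K\subset H_4(B,\R)$ the closure of the set of positive multiples of the classes $[\alpha]^{m-2}\cap[B]$, with $\alpha$ K\"ahler. Since the K\"ahler cone is connected, Lemma \ref{lemma3} has the following consequence.

\begin{lemma}\label{lemma4}
If \eqref{star} holds, $m\geq 2$, and $\mathcal K$ contains the class of every Schubert surface, then $M$ is astheno-K\"ahler. \qed
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
If $m\leq1$, then \eqref{star} holds and $M$ is astheno-K\"ahler. So assume that $m\geq2$.

{\em Necessity.} Let $\omega$ be an astheno-K\"ahler metric on a modification $\widetilde M$. Lemmas \ref{lemma1} and \ref{lemma2} give $\rho\leq1$. For each Schubert surface $S$, average the current of integration on the opposite Schubert variety over a compact connected group acting transitively on $B$. The result is a smooth, closed, nonzero, strongly positive $(2,2)$-form $\eta_S$, and $Q=\sum_SQ(S)[\eta_S]$. By the $\ddb$-lemma on $B$, the form $\sum_SQ(S)\eta_S$ differs from $\Theta\wedge\overline{\Theta}=\ddb(\theta\wedge\overline{\theta})$ by a $\ddb$-exact form. Therefore
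$$ \sum_SQ(S)\int_{\widetilde M}\eta_S\wedge\omega^{n-2}=0. $$
Each integral is positive, so \eqref{star} holds.

{\em Sufficiency.} Assume \eqref{star}. If $Q=0$, then Lemma \ref{lemma3} applies to $M$ itself. Otherwise there are Schubert surfaces $S_+$, $S_-$ with $Q(S_+)>0>Q(S_-)$.

Let $S=X_u$ be any Schubert surface. Write $w_0$ and $w_P$ for the longest elements of the Weyl groups of $G^{\C}$ and $P$. Then $w_0=u'\,u\,w_P$ for some $u'$, with the lengths adding. So the longest element $u'u$ of $W^P$ has a reduced word that ends with a reduced word for $u$. Its Bott--Samelson variety $Z_S$ maps birationally onto $B$. Forgetting the last two letters defines a fibration of $Z_S$ over a projective manifold of dimension $m-2$, one fiber of which maps birationally onto $S$. The pullback $D_S$ of an ample class under this fibration is nef, and $Q\cdot D_S^{m-2}$ is a positive multiple of $Q(S)$.

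Choose a smooth projective modification $\widetilde B$ of $B$ that dominates $Z_{S_+}$ and $Z_{S_-}$. The function $D\mapsto Q\cdot D^{m-2}$ takes both signs on the nef cone of $\widetilde B$, hence on its K\"ahler cone. So it vanishes on some K\"ahler class. By Lemma \ref{lemma3}, applied with the pulled back connection, the modification $M\times_B\widetilde B$ of $M$ is astheno-K\"ahler.

{\em Full flag manifolds.} Let $s_i$ be the simple reflections, $C_i=X_{s_i}$ the Schubert curves, and $\varpi_i\in H^2(B,\R)$ the dual basis, which consists of nef classes. The Schubert surfaces are $S_{ij}=X_{s_is_j}$ for $i\neq j$. By Lemma \ref{lemma4}, it suffices to show that $[S_{ij}]\in\mathcal K$.

Let $p:B\to B'$ be the projection onto the partial flag manifold that contracts $C_i$ and $C_j$ and no other Schubert curve. Its fiber $Y$ is a full flag manifold of rank two, of dimension $d\in\{2,3,4,6\}$. For an ample class $D$ on $B'$, the class $\varpi_i+t\,p^{\ast}D$ is nef when $t>0$, and
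$$ \lim_{t\to\infty}t^{\,d-m}(\varpi_i+t\,p^{\ast}D)^{m-2}\cap[B]=c\,\varpi_i^{d-2}\cap[Y], \qquad c>0. $$
Contracting $C_j$ gives a $\PP^1$-bundle $Y\to Y'$, where $Y'$ has dimension $d-1$ and second Betti number one. The class $\varpi_i$ comes from an ample class on $Y'$, whose $(d-2)$-th power is a positive multiple of the Schubert curve of $Y'$. The preimage of this curve is $S_{ij}$. So the limit above is a positive multiple of $[S_{ij}]$, as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Consider the torus bundle $G\to G/T$. The homomorphism $SU(2)\to G$ attached to $\beta_i$ maps the Hopf bundle into the restriction of $G$ to $C_i$. So the integral of the $\ft$-valued curvature over $C_i$ is $cH_i$, where $c\neq0$ is a real constant independent of $i$. It follows that
$$ \rho=\dim_{\C}(\ft'+J\ft'). $$
Thus $\rho\leq1$ if and only if either $l\leq1$, or $l=2$ and $J\ft'=\ft'$. The last assertion of the theorem now follows from Theorem \ref{thm2}.

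By Theorem \ref{thm3}, it remains to write out \eqref{star}. When $l\leq1$, there are no Schubert surfaces and \eqref{star} holds. When $l=2$ and $J\ft'=\ft'$, we may take $\xi=\tau\varpi_1+\varpi_2$. Put $n_{ij}=-\langle\beta_j,\beta_i^{\vee}\rangle$, so that $(n_{12},n_{21})=(a,b)$. Chevalley's formula \cite{Demazure} gives
$$ \varpi_i\cap[S_{ij}]=[C_j], \qquad \varpi_j\cap[S_{ij}]=[C_i]+n_{ij}[C_j]. $$
So the classes $\varpi_i^2$, $\varpi_i\varpi_j$, $\varpi_j^2$ take the values $0$, $1$, $n_{ij}$ on $S_{ij}$. Hence
$$ Q(S_{12})=2\re\tau+a, \qquad Q(S_{21})=2\re\tau+b\,|\tau|^2, $$
and \eqref{star} is the condition stated in the theorem.
\end{proof}

\section{Flag manifolds of dimension at most $4$}\label{low}

The hypothesis of Lemma \ref{lemma4} fails for $\PP^2\times\PP^2$, where the product of two lines does not belong to $\mathcal K$. To treat this base we use pluriclosed metrics of small volume on $\PP^2$. They are obtained by adding rapid oscillations, in the spirit of Nash \cite{Nash}. Let $h$ be the Fubini--Study form, normalized by $\int_{\PP^2}h^2=1$.

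\begin{lemma}\label{lemma5}
For every $\varepsilon>0$ there is a $(1,0)$-form $\phi$ on $\PP^2$ such that $\gamma=h+\db\phi+\partial\overline{\phi}$ is positive definite and $\int\gamma^2<\varepsilon$.
\end{lemma}

\begin{proof}
By iteration, it suffices to show that for every Hermitian metric $\gamma$ there is a $(1,0)$-form $\phi$ such that $\gamma'=\gamma+\db\phi+\partial\overline{\phi}$ is positive definite and $\int\gamma'^2\leq\frac{31}{32}\int\gamma^2$.

Choose finitely many disjoint open sets $U_p$ that cover $\PP^2$ up to measure zero, with holomorphic coordinates $(z,w)$ on each, such that
$$ \gamma\geq\gamma_0, \qquad \gamma^2\leq2\gamma_0^2, \qquad\mbox{where}\quad \gamma_0=\ii(dz\wedge d\overline{z}+dw\wedge d\overline{w}). $$
Take smooth functions $0\leq\chi_p\leq1$ with compact support in $U_p$ such that $\sum_p\int\chi_p^2\gamma^2\geq\frac12\int\gamma^2$. For $\lambda>0$, define
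$$ \phi=\frac1{2\lambda}\,\chi_p\,E\,dw \quad\mbox{on } U_p, \qquad E=e^{\sqrt{-1}\lambda(z+\overline{z})}, $$
and extend it by zero. Then on $U_p$,
$$ \db\phi+\partial\overline{\phi}=\psi+O(\lambda^{-1}), \qquad \psi=-\frac{\sqrt{-1}}2\,\chi_p\big(E\,dw\wedge d\overline{z}+\overline{E}\,dz\wedge d\overline{w}\big). $$
The eigenvalues of $\psi$ with respect to $\gamma_0$ are $\pm\chi_p/2$. So $\gamma'$ is positive definite for large $\lambda$, and $\psi^2=-\frac14\chi_p^2\gamma_0^2$. By the Riemann--Lebesgue lemma, $\int\gamma\wedge\psi\to0$. Therefore
$$ \lim_{\lambda\to\infty}\int\gamma'^2=\int\gamma^2-\frac14\sum_p\int\chi_p^2\gamma_0^2\leq\frac{15}{16}\int\gamma^2, $$
and any sufficiently large $\lambda$ will do.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm4}}]
Condition \eqref{star} is necessary by Theorem \ref{thm3}. Assume that it holds. We have already treated the cases where $m\leq 1$, where $Q=0$, and where $B$ is a full flag manifold. If $m=2$, there is only one Schubert surface, so \eqref{star} forces $Q=0$. The same conclusion holds if $b_2(B)=1$, since $Q$ is then a nonnegative multiple of the square of an ample class. If $m=3$, the Schubert surfaces are nef divisors, and Lemma \ref{lemma4} applies.

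The remaining bases are
$$ \PP^1\times\PP^3, \qquad \PP^1\times\mathcal Q^3, \qquad \PP^1\times\PP^1\times\PP^2, \qquad \PP^2\times\PP^2, $$
where $\mathcal Q^3$ is the quadric threefold. In the first three cases, the class of each Schubert surface is a positive multiple of $D^2$ or of $F\cdot D$, where $D$ is nef and $F$ is a fiber of the projection onto a factor $\PP^1$. Since $F\cdot D=\lim_{t\to\infty}(tF+D)^2/(2t)$, Lemma \ref{lemma4} applies again.

Let $B=\PP^2\times\PP^2$, with normalized Fubini--Study forms $h_1$, $h_2$ on the factors. Then $\Theta=z_1h_1+z_2h_2$ for some constants $z_1,z_2\in\C$, and
$$ \Theta\wedge\overline{\Theta}=|z_1|^2h_1^2+2\re(z_1\overline{z}_2)\,h_1\wedge h_2+|z_2|^2h_2^2. $$
As $Q\neq0$, condition \eqref{star} says that $\re(z_1\overline{z}_2)<0$. Take $\gamma=h_1+\db\phi+\partial\overline{\phi}$ on the first factor as in Lemma \ref{lemma5}, and let $V=\int\gamma^2$. For $t>0$ put
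$$ \alpha=\gamma+t\,h_2, \qquad \zeta=-\frac{2z_2}{t}\,\phi. $$
Both $\gamma$ and $\gamma^2$ are $\ddb$-closed, so \eqref{eq:a} holds. Since the first factor has dimension two,
$$ \Theta\wedge\partial\alpha^2=2tz_2\,\ddb\phi\wedge h_2^2, \qquad \ddb(\zeta\wedge\alpha^2)=t^2\,\ddb\zeta\wedge h_2^2, $$
which gives \eqref{eq:b}. Finally, $\int\gamma\wedge h_1=1$, so \eqref{eq:c} reads
\begin{equation}\label{eq:t}
|z_1|^2t^2+4\re(z_1\overline{z}_2)\,t+|z_2|^2V=0.
\end{equation}
This equation has a positive root when $V$ is small enough. By Lemma \ref{lemma3}, $M$ is astheno-K\"ahler, which proves the first assertion.

The manifold $M_\tau$ is an elliptic bundle over $\PP^2\times\PP^2$, with
$$ \theta=\tau\,\partial\log|u|^2-\partial\log|w|^2, \qquad \Theta=2\pi\ii(\tau h_1-h_2). $$
So \eqref{star} is equivalent to $\re\tau>0$.

The group $SU(3)\times SU(3)$ acts transitively on $M_\tau$, and the isotropy representation $\C\oplus\C^2\oplus\C^2$ of $SU(2)\times SU(2)$ has three inequivalent irreducible summands. Thus, up to scale, every invariant Hermitian metric is of the form
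$$ \omega=h_1+t\,h_2+c\,\ii\theta\wedge\overline{\theta}, \qquad t,c>0. $$
For this metric, $\ddb\,\omega^3=3c\,\ii\Theta\wedge\overline{\Theta}\wedge(h_1+t\,h_2)^2$. It vanishes exactly when \eqref{eq:t} holds with $V=1$, that is, when
$$ |\tau|^2t^2-4(\re\tau)\,t+1=0. $$
A positive root exists if and only if $\re\tau\geq\frac12|\tau|$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} I. Chiose and R. R\u{a}sdeaconu, \emph{Remarks on astheno-K\"ahler manifolds, Bott--Chern and Aeppli cohomology groups,} Ann. Global Anal. Geom. {\bf 63} (2023).

\bibitem{Demazure} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees,} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 53--88.

\bibitem{FGV} A. Fino, G. Grantcharov, and L. Vezzoni, \emph{Astheno-K\"ahler and balanced structures on fibrations,} Int. Math. Res. Not. IMRN (2019), no. 22, 7093--7117.

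\bibitem{Garding} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials,} J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem{JY} J. Jost and S.-T. Yau, \emph{A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry,} Acta Math. {\bf 170} (1993), 221--254.

\bibitem{Matsuo} K. Matsuo, \emph{Astheno-K\"ahler structures on Calabi--Eckmann manifolds,} Colloq. Math. {\bf 115} (2009), 33--39.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings,} Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem{Pittie} H. Pittie, \emph{The Dolbeault-cohomology ring of a compact, even-dimensional Lie group,} Proc. Indian Acad. Sci. Math. Sci. {\bf 98} (1988), 117--152.

\bibitem{Samelson} H. Samelson, \emph{A class of complex-analytic manifolds,} Portugal. Math. {\bf 12} (1953), 129--132.

\bibitem{Wang} H.-C. Wang, \emph{Closed manifolds with homogeneous complex structure,} Amer. J. Math. {\bf 76} (1954), 1--32.

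\bibitem{WYZ} Q. Wang, B. Yang, and F. Zheng, \emph{On Bismut flat manifolds,} Trans. Amer. Math. Soc. {\bf 373} (2020), 5747--5772.

\end{thebibliography}

\end{document}
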